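\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Cox}{{\rm Cox}}

\title{\bf Conic bundles, extremal monomials, and the Cox rings of Del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, modulo the quadrics coming from conic bundles, all monomials of a
given nonzero Picard degree on a Del Pezzo surface of degree $3$, $4$ or $5$ lie
in an ideal generated by two variables. This gives a short proof of the
Batyrev--Popov conjecture for all these surfaces, in any characteristic, with no
vanishing theorem and no computer calculation.
\end{abstract}

\section{Introduction}

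Cox~\cite{Cox} attached to a toric variety a multigraded polynomial ring which
plays the part of the coordinate ring of projective space, and Hu and
Keel~\cite{HK} extended the construction to other varieties. Del Pezzo surfaces
of degree at most five are among the first examples in which the ring has
relations. Batyrev and Popov~\cite{BP} found generators for their Cox rings and
conjectured that all relations follow from quadratic ones.

Stillman, Testa and Velasco~\cite{STV} proved the conjecture in degrees five and
four and for cubic surfaces without Eckardt points, using Gr\"obner bases and
machine computations of Hilbert series. Versions up to radical are
in~\cite{BP,Der,SS}, and Sturmfels and Xu~\cite{SX} treated general surfaces by
toric degeneration. The simplest earlier proof we know is that of Laface and
Velasco~\cite{LV} for degree at least two. Testa, V\'arilly-Alvarado and
Velasco~\cite{TVV} shortened it and extended it to degree one (with a restriction
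in characteristic two). That proof works with Koszul homology. Ample
multidegrees are handled by Kawamata--Viehweg vanishing and a game on the graph
of exceptional curves, played separately for each degree of the surface. The
other nef multidegrees are handled by an induction on the surface, which starts
from the Grassmannian $Gr(2,5)$.

This paper gives a proof for degree at least three in which all multidegrees are
treated at once, on a fixed surface. Given a class $D$, we pick two disjoint
exceptional curves $A,B$ on which $D$ is as small as possible. We show that every
nonconstant monomial of degree $D$ lies in $(x_A,x_B)$ modulo the quadrics, by
looking at a counterexample with the most factors disjoint from $A$ and $B$. The
only relations used are those saying that two members of a pencil span it, so
Eckardt points play no role.

The idea of moving a relation onto two variables, where it becomes trivial, is
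due to Laface and Velasco~\cite[Section 2]{LV}. They also make the same choice of
$A$ and $B$ for one family of divisors on surfaces of degree two. What is new
here is Section~\ref{sec:extremal}, which replaces the vanishing theorem, the
game and the induction on the surface.

The paper is arranged as follows.
\begin{itemize}
\item Section 2 collects classical facts on exceptional curves and conic bundles.
\item Section 3 sets up the presentation of the Cox ring, including a short proof
that the exceptional curves give generators.
\item Section 4 contains the argument on monomials.
\item Section 5 deduces the conjecture in degree at least three
(Theorem~\ref{thm:main}), and then adapts the proof to degree two.
\item Section 6, which is not needed for the conjecture, recovers by hand the
result of~\cite{STV} that the rings are Koszul in degree at least four.
\end{itemize}

\section{Del Pezzo surfaces}

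The ground field $k$ has arbitrary characteristic. Our statements are unaffected
by extension of scalars, so we take $k$ algebraically closed. Facts quoted in
this section without proof are classical; see \cite[Chapter IV]{Man} and
\cite[Chapter 8]{Dol}.

Let $X_r$ be the blowup of $\PP^2$ at $r$ points in general position. It is a Del
Pezzo surface of degree $9-r$, with canonical class $K$. Unless we say otherwise,
$4\le r\le 6$. A {\it plane model} is any presentation of $X_r$ as such a blowup.
It gives a basis $\ell,e_1,\dots,e_r$ of $\Pic(X_r)$, consisting of the pullback
of the hyperplane class and the exceptional divisors.

\begin{definition}
A line on $X_r$ is a curve $E$ with $E^2=K\cdot E=-1$. The set of lines is
denoted $E_r$, and we identify each line with its class.
\end{definition}

In a plane model the lines are the following.
\begin{center}
\begin{tabular}{l|ccc}
Class & $r=4$ & $r=5$ & $r=6$\\ \hline\hline
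$e_i$ & 4 & 5 & 6\\
$f_{ij}=\ell-e_i-e_j$ & 6 & 10 & 15\\
$2\ell$ minus five distinct $e_i$ & 0 & 1 & 6
\end{tabular}
\end{center}
Lines in the last row are written $g$ if $r=5$, and $g_i$ if $r=6$, where $i$ is
the omitted index. Two distinct lines have intersection number $0$ or $1$, and
any given line is $e_r$ in some plane model. Joining lines that meet gives the
Petersen graph for $r=4$ (it is $3$-regular, with no cycle of length less than
five) and the Clebsch graph for $r=5$ (it is $5$-regular, with no triangle).

\subsection{Conic bundles}
In this subsection $r=7$ is also allowed.

\begin{definition}
A conic is a class $C=F+G$, where $F$ and $G$ are lines with $F\cdot G=1$.
\end{definition}

The system $|C|$ is a pencil without base points. It has $r-1$ singular fibres,
each made of two lines meeting once. The components of these fibres are exactly
the lines $E$ with $C\cdot E=0$. For instance, the singular fibres of $\ell-e_1$
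are the $e_i+f_{1i}$ with $i\ge2$.

\begin{lemma}\label{lem:sections}
Let $C$ be a conic and let $U,V$ be disjoint lines with $C\cdot U=C\cdot V=1$.
Then there are exactly $r-3$ singular fibres in which one component meets both
$U$ and $V$ and the other meets neither.
\end{lemma}
\begin{proof}
In each singular fibre contract the component that misses $U$. The result is a
$\PP^1$-bundle with a section $U$ of square $-1$, that is, the blowup of $\PP^2$
at one point. We obtain a plane model with $U=e_1$ and $C=\ell-e_1$. Since
$V\cdot\ell=V\cdot(C+U)=1$ and $V\cdot e_1=0$, we have $V=f_{ij}$ with
$i,j\neq1$. The fibres in question are the $e_t+f_{1t}$ with
$t\notin\{1,i,j\}$.
\end{proof}

\section{Cox rings and their presentations}

Fix divisors representing a basis of $\Pic(X_r)$, and represent every class by
the corresponding integral combination of them.

\begin{definition}
The Cox ring of $X_r$ is
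$\Cox(X_r)=\bigoplus_{D\in\Pic(X_r)}H^0(D)$, where
$H^0(D)=H^0(X_r,\mathcal{O}(D))$.
\end{definition}

This ring is a domain. For each line $E$ choose a nonzero $s_E\in H^0(E)$. A
section is divisible by $s_E$ exactly when it vanishes along $E$.

\begin{definition}
Let $k[E_r]$ be the polynomial ring with one variable $x_E$ of degree
$E\in\Pic(X_r)$ for each line $E$. Let $\phi:k[E_r]\to\Cox(X_r)$ send $x_E$ to
$s_E$, and let $I_r=\ker\phi$. A line $E$ is a factor of a monomial $m$ if $x_E$
divides $m$.
\end{definition}

A monomial of degree $D$ has $-K\cdot D$ factors, counted with multiplicity. The
next lemma is due to Batyrev and Popov~\cite[Theorem 3.2]{BP}. For completeness
we give a streamlined form of their proof.

\begin{lemma}\label{lem:gen}
The map $\phi$ is surjective.
\end{lemma}
\begin{proof}
We use induction on $-K\cdot D$; when this number is negative, $H^0(D)=0$. Let
$A$ be a line minimizing $\mu=D\cdot A$. It suffices to show that the monomials
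of degree $D$ restrict to a spanning set of $H^0(A,\mathcal{O}_A(\mu))$, for then
every section of $D$ lies in ${\rm im}\,\phi+s_AH^0(D-A)$. So assume $\mu\ge0$,
and take a plane model with $A=e_r$.

For $a,b\geq0$ with $a+b=\mu$, the class $D'=D-af_{1r}-bf_{2r}$ is nonnegative on
every line and zero on $e_r$. Write $D'=d\ell-\sum_{i<r}m_ie_i$. The classes
$e_i$, $\ell-e_i$ and $2\ell-e_1-\dots-e_{r-1}$ are sums of lines, so
$0\le m_i\le d$ and $\sum m_i\le2d$. Choose integers $m_i\le n_i\le d$ with
$\sum_{i<r} n_i=2d$, and let $i_1\le\dots\le i_{2d}$ list each index $i$ exactly
$n_i$ times. Then $i_t\ne i_{t+d}$, and
\[D'=\sum_{t=1}^d f_{i_ti_{t+d}}+\sum_{i<r}(n_i-m_i)e_i\]
is a sum of lines disjoint from $A$. Hence some monomial of degree $D$ cuts out
$ap+bq$ on $A$, where $p=A\cap f_{1r}$ and $q=A\cap f_{2r}$. As $p\ne q$, these
$\mu+1$ restrictions form a basis.
\end{proof}

\begin{definition}
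Let $Q_r\subset I_r$ be the ideal generated by the elements of $I_r$ whose degree
is a conic.
\end{definition}

The monomials whose degree is a conic $C$ correspond to its singular fibres, and
any two of them map to a basis of $H^0(C)$. Thus each conic contributes $r-3$
quadrics, for a total of $5$, $20$ and $81$ when $r=4,5,6$. We use them only
through the following rule.

\medskip\noindent{\bf Exchange rule.} {\it If $F_1+G_1$ and $F_2+G_2$ are
distinct singular fibres of the conic $F+G$, then for some
$\lambda_1,\lambda_2\in k$}
\[x_Fx_G\equiv\lambda_1x_{F_1}x_{G_1}+\lambda_2x_{F_2}x_{G_2}\pmod{Q_r}.\]

The conjecture of Batyrev and Popov, for these surfaces, is that $I_r=Q_r$.

\section{Extremal monomials}\label{sec:extremal}

We begin with an observation which produces new factors of a monomial from old
ones.

\begin{lemma}\label{lem:neighbour}
Let $m$ be a monomial of degree $D$, let $F$ be a factor of $m$, and let $E$ be a
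line which is not a factor. If $D\cdot F\ge D\cdot E$, then some factor of $m$
meets $F$ and is disjoint from $E$.
\end{lemma}
\begin{proof}
Write $m=x_{G_1}\cdots x_{G_n}$. Then $\sum_iG_i\cdot(F-E)=D\cdot(F-E)\ge0$. A
term with $G_i=F$ is negative, so some other term is positive. For that term
$1\ge G_i\cdot F>G_i\cdot E\ge0$.
\end{proof}

\begin{definition}
A minimal pair for a class $D$ consists of a line $A$ minimizing $D\cdot A$,
and a line $B$ minimizing $D\cdot B$ among the lines disjoint from $A$.
\end{definition}

\begin{theorem}\label{thm:two}
Let $(A,B)$ be a minimal pair for a class $D\ne0$. Then every monomial of degree
$D$ lies in the ideal $J=Q_r+(x_A,x_B)$.
\end{theorem}
\begin{proof}
Call a line {\it free} if it is disjoint from $A$ and $B$. Call it an
{\it $A$-line} if it meets $A$ and is disjoint from $B$, and a {\it $B$-line} if
it meets $B$ and is disjoint from $A$.

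Suppose that some monomial of degree $D$ is not in $J$. Among such monomials,
call {\it extremal} those with the largest number of free factors, counted with
multiplicity. Let $m$ be any extremal monomial. Neither $A$ nor $B$ is a factor
of $m$, so Lemma~\ref{lem:neighbour} gives:
\begin{itemize}
\item[(a)] every factor of $m$ meets a factor disjoint from $A$;
\item[(b)] every factor of $m$ disjoint from $A$ meets a factor disjoint from $B$.
\end{itemize}

\noindent{\it Step 1: two distinct free factors of $m$ do not meet.}
If $F$ and $G$ are free and meet, then $A$ and $B$ lie in singular fibres of the
conic $F+G$. These fibres are distinct because $A$ and $B$ are disjoint. The
exchange rule gives $x_Fx_G\in J$.

\medskip\noindent{\it Step 2: among the factors of $m$, no $B$-line meets an
$A$-line.}
Suppose that a $B$-line $G$ and an $A$-line $H$ are factors which meet. The conic
$G+H$ has degree one on $A$ and on $B$. By Lemma~\ref{lem:sections} it has $r-3$
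fibres $P+T$ with $P$ meeting both $A$ and $B$, and $T$ free. If $r\ge5$,
exchange $x_Gx_H$ for two of these fibres. Modulo $Q_r$, this writes $m$ as a
combination of monomials with more free factors. These lie in $J$, hence so does
$m$, a contradiction.

If $r=4$, take the one such fibre $P+T$. Since $H$ meets $A$, we have
$D\cdot P\ge D\cdot A\ge1$, so some factor of $m$ meets $P$. The three lines
meeting $P$ are $A,B,T$, so $T$ is a factor. By (a), $T$ meets a factor $N$
disjoint from $A$, and by Step 1, $N$ meets $B$. Then $B,P,T,N$ is a cycle of
length four in the Petersen graph, which is impossible.

\medskip\noindent{\it Step 3: $m$ has no free factor.}
Suppose that $F$ is one. By (a), (b) and Step 1, it meets a factor $G$ which is a
$B$-line and a factor $H$ which is an $A$-line. By Step 2, $G\cdot H=0$. So the
conic $C=F+G$ satisfies
\[C\cdot A=0,\qquad C\cdot B=C\cdot H=1.\]
By Lemma~\ref{lem:sections} it has a fibre $F'+G'$ in which $G'$ meets both $B$
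and $H$, and $F'$ meets neither. The line $A$ meets $H$ but not $B$, so it is
neither $F'$ nor $G'$, and it lies in a different fibre. Therefore $F'$ is free
and $G'$ is a $B$-line. Exchanging $x_Fx_G$ for $F'+G'$ and the fibre containing
$A$ gives $x_Fx_G\equiv\lambda x_{F'}x_{G'}\pmod J$ for some $\lambda\in k$.
Thus $m'=m\,x_{F'}x_{G'}/(x_Fx_G)$ is not in $J$. It has as many free factors as
$m$, so it is extremal. But its factors $G'$ and $H$ contradict Step 2.

\medskip\noindent{\it Step 4: conclusion.}
Since $D\neq0$, the monomial $m$ has a factor. By (a) it has a factor $G$
disjoint from $A$, and by (b), $G$ meets a factor $H$ disjoint from $B$. By
Step 3, $G$ is a $B$-line and $H$ is an $A$-line. This contradicts Step 2.
\end{proof}

\noindent{\bf Example.} On a cubic surface take $D=-K$, $A=e_5$ and $B=e_6$, and
write $E$ for $x_E$. In the monomial $f_{12}f_{35}f_{46}$, the $A$-line $f_{35}$
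meets the $B$-line $f_{46}$. Step 2 rewrites it as a combination of
$f_{12}f_{34}f_{56}$ and $f_{12}e_1g_2$. By Step 1, $f_{12}f_{34}$ is a
combination of $e_5g_6$ and $e_6g_5$, while $f_{12}e_1$ is a combination of
$e_5f_{25}$ and $e_6f_{26}$.

\section{The ideal of relations}

We can now prove the conjecture in degree at least three.

\begin{theorem}\label{thm:main}
For every Del Pezzo surface $X_r$ with $4\le r\le6$ we have $I_r=Q_r$, and
therefore
\[\Cox(X_r)\cong k[E_r]/Q_r.\]
\end{theorem}
\begin{proof}
Let $f\in I_r$ have degree $D$. We show $f\in Q_r$ by induction on $-K\cdot D$.
If this number is at most zero, then $f$ is a constant and hence $f=0$. Otherwise
take a minimal pair $(A,B)$ for $D$. By Theorem~\ref{thm:two},
\[f\equiv x_Au+x_Bv\pmod{Q_r}\]
with $u,v$ of degrees $D-A$ and $D-B$. Applying $\phi$ gives
$s_A\phi(u)=-s_B\phi(v)$, so $\phi(u)$ vanishes along $B$. By
Lemma~\ref{lem:gen}, $\phi(u)=s_B\phi(w)$ for some $w$ of degree $D-A-B$, and
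then $\phi(v)=-s_A\phi(w)$. So $u-x_Bw$ and $v+x_Aw$ lie in $I_r$, and by
induction they lie in $Q_r$. Hence
\[f\equiv x_A(u-x_Bw)+x_B(v+x_Aw)\equiv0\pmod{Q_r}.\qedhere\]
\end{proof}

\subsection{Surfaces of degree two}

The same argument gives the remaining case of the theorem of Laface and Velasco.
On $X_7$ each line $F$ has a {\it dual} line $\bar F=-K-F$, with
$F\cdot\bar F=2$. All other pairs of distinct lines have intersection number $0$
or $1$. The monomials of degree $-K$ are the $u_F=x_Fx_{\bar F}$, and
$\dim H^0(-K)=3$. Let $Q_7$ be generated by the elements of $I_7$ whose degree is
a conic or $-K$; these are quadrics. For the surjectivity of $\phi$ when $r=7$ we
quote \cite[Theorem 3.2]{BP}.

\begin{theorem}
For every Del Pezzo surface $X_7$ we have $I_7=Q_7$.
\end{theorem}
\begin{proof}
The two ideals agree in degree $-K$. So the proof of Theorem~\ref{thm:main}
applies once Theorem~\ref{thm:two} is known for $D\ne0,-K$. We prove the latter
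by induction on $-K\cdot D$.

It is enough to show that $J$ contains every monomial of degree $D$ of the form
$u_Fm'$. Indeed, two factors of a monomial outside $J$ then have intersection
number at most one. Also an $A$-line $H$ has $H\cdot A=1$, since $\bar A$ meets
$B$, and likewise for $B$-lines. With these two facts,
Section~\ref{sec:extremal} applies unchanged.

The monomial $m'$ has degree $D+K\neq 0$, for which $(A,B)$ is again a minimal
pair. If $D\ne-2K$, then $m'\in J$ by induction. If $D=-2K$, then $m'=u_G$ for
some line $G$. Let $p=A\cap\bar B$, and call a free line $T$ {\it good} if
$p\notin\bar T$. For such $T$, the section $\phi(u_T)$ does not vanish at $p$,
while the independent sections $\phi(u_A)$ and $\phi(u_B)$ do. The three form a
basis of $H^0(-K)$, so every monomial of degree $-K$ is a multiple of $u_T$
modulo $J$.

Free lines which are not good meet one another, because
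$T\cdot T'=\bar T\cdot\bar T'$. The free lines are the lines of the surface $X_5$
obtained by contracting $A$ and $B$, and a conic on it has four disjoint singular
fibres. So one of these fibres, $T+T'$, consists of good lines. Modulo $J$, the
monomial $u_Fu_G$ is then a multiple of $u_Tu_{T'}$, which lies in $J$ by Step 1.
\end{proof}

\section{Quadratic Gr\"obner bases}

Theorem~\ref{thm:main} reduces a further result of~\cite{STV} to a count of paths
in a graph. For $r=5$ the initial ideal below is the one found there.

\begin{cor}
For $r=4,5$ the ideal $I_r$ has a quadratic Gr\"obner basis. In particular
$\Cox(X_r)$ is a Koszul algebra.
\end{cor}
\begin{proof}
Fix a monomial order. Call an edge of the graph of lines {\it standard} if its
monomial is one of the two smallest in its conic. By Theorem~\ref{thm:main} and
the exchange rule, $I_r$ is generated by quadrics whose leading terms are the
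nonstandard edges. By Buchberger's criterion we need only consider pairs of
leading terms with a common variable. Their least common multiple is a path
$x_Fx_Gx_H$ of length two, with middle vertex $G$.

Since the graph has no triangles, $F$ has degree one on the conic $G+H$. As in
Lemma~\ref{lem:sections}, the class $L=F+G+H$ is then $\ell$ in some plane model.
So $\dim H^0(L)=3$, and the monomials of degree $L$ are the $\binom r2$ paths
with factors $e_i,f_{ij},e_j$. There are $30$ paths of length two for $r=4$ and
$160$ for $r=5$, hence $5$ and $16$ such classes $L$. The paths of degree $L$
with two standard edges span $H^0(L)$, so there are at least three. If there are
exactly three, they are independent and all $S$-pairs of degree $L$ reduce to
zero. It thus suffices to find an order with $15$, respectively $48$, such paths
in total.

For $r=4$, refine the weight which is $1$ on a pentagon and $0$ elsewhere. The
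five edges of the pentagon lie in distinct conics and are the nonstandard edges.
This leaves $5\binom32=15$ paths. For $r=5$, refine the following weights.
\[
\begin{array}{c|c|c|c}
e_5,\,f_{35},\,f_{12},\,f_{45} & e_3,\,f_{34},\,f_{15},\,f_{23} &
e_1,\,f_{13},\,f_{14},\,f_{25} & e_2,\,e_4,\,f_{24},\,g\\ \hline
0&4&5&7
\end{array}
\]
The lines of weight $0$ form a square, and every other line meets exactly one of
them. The standard edges are the $16$ edges touching the square, together with
$e_3f_{34}$, $f_{15}f_{23}$, $e_1f_{13}$ and $f_{14}f_{25}$, which have no vertex
in common. This gives $4\binom52+8=48$ paths.

Finally, an algebra defined by a quadratic Gr\"obner basis is Koszul
(see~\cite{ERT}).
\end{proof}

\end{document}
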